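\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tm}{T_{\rm mix}}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\Var}{Var}

\title[Lifshitz law up to one logarithm]{Lifshitz law up to one logarithm for the zero-temperature stochastic Ising model in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

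\begin{document}

\begin{abstract}
We consider the zero-temperature Ising Glauber dynamics in a hypercube of side $L$ in $\Z^d$, $d\ge4$, with plus boundary condition. We prove that the time $\cT_+$ at which the last minus spin disappears is $O(L^2\log L)$, with high probability and in expectation. The best previous bound, due to Lacoin, was $O(L^2(\log L)^c)$ for any $c>19/2$, and Lifshitz's law predicts $O(L^2)$. The main step is a three-dimensional estimate with no logarithmic loss: on a tilted interface, a bump of width $\ell$ and height of order $\log\ell$ loses half of its height in time $O(\ell^2)$, outside an event of polynomially small probability.
\end{abstract}

\maketitle

\section{Introduction}

Fill a hypercube of side $L$ in $\Z^d$ with minus spins, surround it with plus spins, and let every spin of the cube align at rate one with the majority of its neighbors, ties being broken by a fair coin. The minus droplet disappears at a random time $\cT_+$. Its boundary is expected to move by anisotropic mean curvature, which leads to the Lifshitz law: $\cT_+$ should be of order $L^2$ \cite{Lif,FH}.

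In dimension two this was proved in \cite{FSS,CMST}, and the scaling limit was found in \cite{LST}. In dimension three, Caputo, Martinelli, Simenhaus and Toninelli \cite{CMST} obtained it up to powers of $\log L$. For $d\ge4$, Lacoin \cite{Lac} proved that $\cT_+=O(L^2(\log L)^c)$, where any $c>19/2$ is admissible. To our knowledge this has remained the best bound. Recent progress on Lifshitz's law concerns other settings, such as lozenge tilings of the hexagon \cite{AT} and the planar model at positive temperature \cite{GG}.

Here we prove that $\cT_+=O(L^2\log L)$ in every dimension $d\ge4$. We do not reach the conjectured bound $O(L^2)$. Section \ref{sec:log} explains where the remaining logarithm comes from.

We keep two ideas from earlier work. From \cite{Lac} we take the decomposition of the cube into three-dimensional slices whose interfaces are kept apart. From \cite{CMST,CMT} we take the erosion of a curved interface through the relaxation of mesoscopic caps. What is new is the treatment of a cap. We do not wait for it to reach equilibrium, and we never use a bound on the maximal length of a ``tower'' of flips, since both would cost logarithms. Instead we prove a large deviation bound for an averaged height, and we turn it into a bound at a single site by means of positive correlations. This allows us to work with caps whose height is only a constant multiple of $\log L$.

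The other tools are classical. We use the tower identity of Luby, Randall and Sinclair \cite{LRS} and Wilson \cite{Wil}, in the form of an integration by parts. We combine it with Davies' exponential weights \cite{Dav} and with the determinantal structure of non-intersecting paths on a cylinder (see e.g.\ \cite{Joh,MOW}). The proof does not rely on the estimates of \cite{CMST,Lac}.

\section{Model and result}

\subsection{Definition of the model}

Let $\Gamma\subset\Z^d$ be finite, and fix the spins outside $\Gamma$ (the boundary condition). Every site of $\Z^d$ carries two Poisson processes of rate $1/2$, whose points are called $+$ \emph{marks} and $-$ \emph{marks}. All these processes are independent. When a mark occurs at $x\in\Gamma$, the spin $\sigma_x\in\{-1,+1\}$ takes the sign of $\sum_{y\sim x}\sigma_y$ if this sum is not zero, and the sign of the mark otherwise. We write $\sigma^\xi(t)$ for the configuration at time $t$ started from $\xi$, and $\sigma^-(t)$ when $\xi$ is all minus.

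For $\Gamma_L:=\{1,\dots,L\}^d$ with plus boundary condition, the all plus configuration is absorbing. We set
\[
\cT_+:=\inf\{t\ge0:\ \sigma^-(t)\equiv+\},\qquad
\Tm:=\inf\{t\ge0:\ \bP[\cT_+>t]\le1/4\}.
\]

\subsection{The result}

\begin{theorem}\label{mainres}
There is an absolute constant $C$ with the following property. Let $d\ge4$ and $L\ge L_0(d)$, and consider the dynamics in $\Gamma_L$ with plus boundary condition. For every initial configuration $\xi$ and every integer $n\ge1$,
\begin{equation}\label{eq:main}
\bP\left[\exists x\in\Gamma_L,\ \sigma^\xi_x\big(n\,Cd^2L^2\log L\big)=-\right]\le L^{-n}.
\end{equation}
In particular $\Tm$ and $\bE[\cT_+]$ are $O(L^2\log L)$.
\end{theorem}

\section{Preparatory work}

\subsection{Monotonicity of the dynamics}

The value given to a spin at a mark is a nondecreasing function of the sum of its neighbors. Hence two dynamics which use the same marks preserve the order of their initial and boundary conditions. By the Markov property, $t\mapsto\bP[\sigma^-_x(t)=-]$ is then nonincreasing, for any domain and any boundary condition. For the same reasons it is enough to prove \eqref{eq:main} for $n=1$ and $\xi$ all minus.

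We will also use the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}: events which are increasing in the set of $-$ marks and decreasing in the set of $+$ marks are positively correlated.

\subsection{Main line of the proof}

A \emph{slice} of $\Z^d$ is obtained by fixing $x_4,\dots,x_d$. In a slice, and in $\Z^3$, we use the coordinates
\[
(i,k,z):=(x_1-x_2,\ x_3,\ x_3-x_2).
\]
This is a linear bijection of $\Z^3$, which sends $e_1,e_2,e_3$ to $(1,0,0)$, $(-1,0,-1)$, $(0,1,1)$. The notion of neighbor is always that of the original lattice. All the information we need about dimension three is in the following statement, proved in Sections \ref{sec:cyl} and \ref{sec:bump}.

\begin{proposition}\label{bump}
There exist absolute constants $c_0,\ell_0>0$ and $m\in\mathbb N$ such that the following holds. Let $\ell\ge\ell_0$ be an integer, let $10^4\log\ell\le H\le(\log\ell)^2$, and let
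\[
p(i,k)=\alpha i+\kappa k+b,\qquad \alpha\in[\tfrac13,\tfrac23],\quad\kappa\in[2,3],\quad b\in\R.
\]
Consider the three-dimensional dynamics in
\[
B:=\{(i,k,z):\ |i|,|k|\le\ell/4,\ \ p(i,k)<z\le p(i,k)+H\},
\]
with boundary condition minus on $\{z\le p(i,k)\}$ and plus on the rest of $\Z^3\setminus B$. Then for every site $x=(0,0,z)\in B$ with $z>b+H/2$ and every $t\ge m\ell^2$,
\[
\bP[\sigma^-_x(t)=-]\le e^{-c_0H}.
\]
\end{proposition}

Only the order of the time matters for us: it is $\ell^2$, even when $H$ is of order $\log\ell$. We use the proposition to push a piece of paraboloid through each slice, every slice lagging behind the previous ones by a height $H$.

\subsection{The geometrical construction}

Fix $d\ge4$ and set
\begin{equation}\label{eq:param}
\begin{gathered}
H:=\max(10^4,3/c_0)\,d\log L,\qquad \ell:=\lceil14\sqrt{LH}\,\rceil,\\
\tau:=m\ell^2,\qquad n_*:=2dL,\qquad t_*:=n_*\tau .
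\end{gathered}
\end{equation}
For $L\ge L_0(d)$, the pair $(\ell,H)$ satisfies the assumptions of Proposition \ref{bump}, and $t_*\le Cd^2L^2\log L$ for an absolute constant $C$. For $x\in\Z^d$ define
\[
q(i,k):=\frac i2+\frac{5k}2-\frac{i^2+k^2}{12L},\qquad
\Phi(x):=q(i,k)-z+H(x_4+\dots+x_d).
\]
On $\Gamma_L$ we have $|i|,|k|,|z|\le L$, and therefore
\begin{equation}\label{eq:slopes}
\partial_iq\in[\tfrac13,\tfrac23],\qquad\partial_kq\in[2,3],\qquad -5L\le\Phi\le5L+(d-3)LH.
\end{equation}
Finally let
\[
b_n:=-5L+nH/2,\qquad \cC^{(n)}:=\{x\in\Gamma_L:\ \Phi(x)\ge b_n\}.
\]
By \eqref{eq:slopes}, these sets decrease from $\cC^{(0)}=\Gamma_L$ to $\cC^{(n_*)}=\emptyset$. The slopes of $q$ are degenerate far away, but this is harmless because the spins outside $\Gamma_L$ are plus at all times.

\begin{proposition}\label{maintool}
For $L\ge L_0(d)$ and $0\le n\le n_*$, the event
\[
\cB_n:=\left\{\exists t\in[n\tau,t_*],\ \exists x\in\Gamma_L\setminus\cC^{(n)},\ \sigma^-_x(t)=-\right\}
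\]
has probability at most $nL^{-5/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainres} from Proposition \ref{maintool}]
Since $\cC^{(n_*)}$ is empty, $\bP[\cT_+>t_*]\le n_*L^{-5/2}\le L^{-1}$ for large $L$. This is \eqref{eq:main} for $n=1$ and $\xi$ all minus.
\end{proof}

\subsection{The role of the logarithm}\label{sec:log}

One step of the construction lasts a time $\tau$ of order $LH$. A single slice is swept in $O(L/H)$ steps, that is, in time $O(L^2)$. However, each slice must stay two steps behind its predecessors, and these delays add up to order $L$ steps. This is the only source of the factor $\log L$.

Heuristically, a lag of order $\log L$ is needed in any argument which treats the slices one at a time, because this is the size of the maximal fluctuations of a three-dimensional interface. To reach $O(L^2)$ one would presumably have to control interfaces which touch each other on a set of positive density. We have not been able to do so.

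\section{Proof of Proposition \ref{maintool}}

We extend $\sigma^-(t)$ by plus outside $\Gamma_L$. The event $\cB_0$ is empty, so it suffices to show that $\bP[\cB_{n+1}\setminus\cB_n]\le L^{-5/2}$. On the complement of $\cB_n$,
\begin{equation}\label{eq:hyp}
\sigma^-_y(t)=+\quad\text{for all $t\in[n\tau,t_*]$ and all $y\in\Z^d$ with $\Phi(y)<b_n$.}
\end{equation}
We therefore only have to consider the sites $x\in\Gamma_L$ with $b_n\le\Phi(x)<b_{n+1}$. Fix one of them, with coordinates $(i_0,k_0,z_0)$ in its slice. Let $p$ be the affine function tangent at $(i_0,k_0)$ to $q+H(x_4+\dots+x_d)-b_n-H$. For every site $y=(i,k,z)$ of this slice,
\begin{equation}\label{eq:taylor}
\Phi(y)=b_n+H-\big(z-p(i,k)\big)-\frac{(i-i_0)^2+(k-k_0)^2}{12L}.
\end{equation}
Let $B$ be the set of sites of the slice with $|i-i_0|,|k-k_0|\le\ell/4$ and $0<z-p(i,k)\le H$. Since $(\ell/4)^2\ge12LH$, formula \eqref{eq:taylor} shows that:
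\begin{itemize}
\item[(a)] $\Phi<b_n+H$ on $B$;
\item[(b)] $\Phi<b_n$ at the sites of the slice which are outside $B$ and satisfy $z>p(i,k)$;
\item[(c)] $x\in B$ and $z_0>p(i_0,k_0)+H/2$.
\end{itemize}

Let $(\hat\sigma(t))_{t\ge n\tau}$ be the three-dimensional dynamics in $B$, with the boundary condition of Proposition \ref{bump}. We start it from all minus at time $n\tau$ and drive it with the same marks as $\sigma^-$. We claim that if \eqref{eq:hyp} holds, then $\sigma^-(t)\ge\hat\sigma(t)$ on the whole slice for $t\in[n\tau,t_*]$.

Outside $B$ this follows from (b). In $B$ it is true at time $n\tau$, and we check that it is preserved by a mark at $y\in B$. If $y\notin\Gamma_L$ there is nothing to prove. Otherwise, for $4\le j\le d$, (a) gives $\Phi(y-e_j)=\Phi(y)-H<b_n$. So the spin at $y-e_j$ is plus, and the two neighbors $y\pm e_j$ contribute a nonnegative amount to the sum which decides the update. This sum is thus at least as large for $\sigma^-$ as for $\hat\sigma$, and the claim follows.

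By \eqref{eq:slopes} and (c), Proposition \ref{bump} applies after a translation. It gives $\bP[\hat\sigma_x(t)=-]\le e^{-c_0H}$ for every $t\ge(n+1)\tau$. After any stopping time, the site $x$ has no mark during one unit of time with probability $1/e$. Hence
\[
\bP\big[\exists t\in[(n+1)\tau,t_*],\ \hat\sigma_x(t)=-\big]
\le e\int_{(n+1)\tau}^{t_*+1}\bP[\hat\sigma_x(t)=-]\,dt\le e(t_*+1)L^{-3d}.
\]
A union bound over $x$ gives $\bP[\cB_{n+1}\setminus\cB_n]\le e(t_*+1)L^{-2d}\le L^{-5/2}$ for large $L$. \qed

\section{Monotone surfaces on a cylinder}\label{sec:cyl}

From now on $\ell,H,\alpha,\kappa$ are as in Proposition \ref{bump}, and $\ell$ is larger than a suitable absolute constant. We set
\[
W:=H/20\ge500\log\ell,\qquad M:=\lfloor\kappa\ell\rfloor,\qquad\bar\kappa:=M/\ell\in[2,3].
\]

\subsection{Paths and their dynamics}

A \emph{path configuration} is a family of integers $\gamma_k(i)$, $k\in\Z$, $|i|\le\ell$, such that
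\begin{equation}\label{eq:paths}
\gamma_k(i+1)-\gamma_k(i)\in\{0,1\},\qquad\gamma_k(i)<\gamma_{k+1}(i),\qquad\gamma_{k+\ell}(i)=\gamma_k(i)+M.
\end{equation}
We call $\gamma(i)=(\gamma_k(i))_k$ the $i$-th \emph{column}. Its reduction modulo $M$ is a set $S_i\subset\Z/M\Z$ with $\ell$ elements. The height above the reference plane and its column average are
\[
D(i,k):=\gamma_k(i)-\alpha i-\bar\kappa k,\qquad U_i:=\frac1\ell\sum_{k=1}^\ell D(i,k).
\]

We associate with $\gamma$ the spin configuration in which $(i,k,z)$ is minus if and only if $z\le\gamma_k(i)$. By \eqref{eq:paths}, the set of minus spins is stable under adding $e_1$, $e_2$ or $e_3$, as long as $|i|\le\ell$. So a site with $|i|<\ell$ agrees with at least three of its six neighbors. There is a tie exactly when flipping it corresponds to a move $\gamma_k(i)\to\gamma_k(i)\pm1$ which respects the first two conditions in \eqref{eq:paths}.

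We freeze the columns $\pm\ell$, give the same marks to sites which differ by a multiple of $(0,\ell,M)$, and run the Ising dynamics. This defines a Markov chain $(\gamma_t)$ on path configurations, in which each allowed move, repeated periodically, has rate $1/2$. We write $\bP_\gamma$ or $\bP_\mu$ for its law started from a configuration $\gamma$ or a distribution $\mu$, and $D_t$ for its height.

Each mark acts by a map which preserves the order of path configurations. A $-$ mark can only raise the paths, and a $+$ mark can only lower them. So, for a deterministic initial condition, the Harris--FKG inequality applies to the events $\{D_t(i,k)>v\}$.

\subsection{Two explicit measures}

For $1\le j\le\ell$ and $z\in\Z$ let $\omega_j^z:=\exp\big(2\pi\mathrm i\,z\,(j-\frac{\ell+1}2)/M\big)$, and $\omega_j:=\omega_j^1$. For $y=(y_1,\dots,y_\ell)\in\Z^\ell$ put
\[
\Delta(y):=\prod_{k<k'}2\sin\frac{\pi(y_{k'}-y_k)}M=(-\mathrm i)^{\ell(\ell-1)/2}\det\big[\omega_j^{y_k}\big]_{j,k\le\ell}.
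\]
If $y_1<\dots<y_\ell<y_1+M$, then $\Delta(y)$ is positive and depends only on the set $S=\{y_k\bmod M\}$. It vanishes if two coordinates agree modulo $M$.

The $M\times\ell$ matrix $V:=(M^{-1/2}\omega_j^z)_{0\le z<M,\,j\le\ell}$ is an isometry. By the Cauchy--Binet formula, $\nu(S):=M^{-\ell}\Delta(S)^2$ is a probability measure on the subsets of size $\ell$. It is determinantal with projection kernel $K=VV^*$. Summing a geometric series gives
\begin{equation}\label{eq:kernel}
K(z,z)=\frac\ell M\le\frac12,\qquad|K(z,z')|\le\frac1{2\,\mathrm{dist}(z,z')}\quad(z\ne z'),
\end{equation}
where the distance is that of $\Z/M\Z$.

The set $\{\omega_j\}$ is invariant under conjugation. By multilinearity of the determinant, for $a\in\R$ and for either sign,
\begin{equation}\label{eq:eigen}
\sum_{\epsilon\in\{0,1\}^\ell}e^{a|\epsilon|}\Delta(y\pm\epsilon)=e^{\ell\lambda(a)}\Delta(y),\qquad
\lambda(a):=\frac1\ell\sum_j\log|1+e^a\omega_j|,
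\end{equation}
where $|\epsilon|=\sum_k\epsilon_k$. We can thus pass from a column $y$ to the next column $y+\epsilon$ with probability
\[
e^{a|\epsilon|-\ell\lambda(a)}\,\Delta(y+\epsilon)/\Delta(y).
\]
We call this a \emph{step of parameter $a$}. By \eqref{eq:eigen} with the minus sign, such a step preserves $\nu$. By \eqref{eq:eigen} with the plus sign, the number $J=|\epsilon|$ of jumps is independent of $y$, and
\begin{equation}\label{eq:J}
\bE[e^{tJ}]=e^{\ell(\lambda(a+t)-\lambda(a))}.
\end{equation}

Since $M\ge2\ell$, all the $\omega_j$ have positive real part. Now $\lambda'(a)$ and $\lambda''(a)$ are the averages over $j$ of $e^a\omega_j/(1+e^a\omega_j)$ and of $(2+e^a\omega_j+e^{-a}\bar\omega_j)^{-1}$. Therefore
\begin{equation}\label{eq:lambda}
1-e^{-a}\le\lambda'(a)\le e^a,\qquad\frac2{(2+2\cosh a)^2}\le\lambda''(a)\le\frac12.
\end{equation}
For $v\in[\frac14,\frac34]$, the equation $\lambda'(a)=v$ thus has a unique solution $a(v)$. It satisfies $|a(v)|\le\log4$, and $a(\cdot)$ is Lipschitz with an absolute constant.

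Let $\Omega$ be the finite set of path configurations with $U_{-\ell}\in[5W,5W+\bar\kappa)$. Shifting the labels $k$ by one changes $U_{-\ell}$ by $\bar\kappa$, so in $\Omega$ the set $S_{-\ell}$ determines the column $\gamma(-\ell)$. We define two probability measures $\pi$ and $\tilde\pi$ on $\Omega$. In both of them $S_{-\ell}$ has law $\nu$, and the other columns are obtained by successive steps.
\begin{itemize}
\item For $\pi$, all the steps have parameter $a=a(\alpha)$.
\item For $\tilde\pi$, the step from $i$ to $i+1$ has parameter $a_i=a(\alpha+2H/\ell)$ if $i<0$, and $a_i=a(\alpha-2H/\ell)$ if $i\ge0$.
\end{itemize}
Under both measures every $S_i$ has law $\nu$. The mean of $U_i-U_{-\ell}$ is $0$ under $\pi$, and under $\tilde\pi$ it is
\[
h_i:=2H(1-|i|/\ell).
\]
By \eqref{eq:J} and \eqref{eq:lambda}, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:renyi}
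\pi\big[(\tilde\pi/\pi)^2\big]=\exp\Big(\ell\sum_{i=-\ell}^{\ell-1}\big[\lambda(2a_i-a)-2\lambda(a_i)+\lambda(a)\big]\Big)\le e^{C_1H^2}.
\end{equation}

The factors $\Delta$ of the inner columns cancel in $\pi(\gamma)$, which therefore depends only on the columns $\pm\ell$. Hence $\pi$ is reversible for the dynamics. The total jump rate is at most $\ell^2$, so counting the jumps into a set $F\subset\Omega$ gives
\begin{equation}\label{eq:exit}
\bP_\pi[\exists t\le T,\ \gamma_t\in F]\le(1+\ell^2T)\,\pi(F).
\end{equation}

\subsection{Equilibrium estimates}

Let $\saw(v):=v-\lfloor v\rfloor-\frac12$. For $S\subset\Z/M\Z$, $v\in\R$ and an integer $Q\ge1$, put
\begin{equation}\label{eq:Y}
Y_Q(v):=\sum_{z\in S}\saw\Big(\frac{Q(v-z)}M\Big)=\sum_{j=0}^{Q-1}Y_1\Big(v+\frac{jM}Q\Big).
\end{equation}
The second equality is Hermite's identity for the integer part. These sums describe the heights in a column. Indeed, for $S=S_i$,
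\begin{equation}\label{eq:count}
\max\{k:\gamma_k(i)\le v\}=\sum_{k=1}^\ell\Big(\Big\lfloor\frac{v-\gamma_k(i)}M\Big\rfloor+1\Big)
=\frac{v-\alpha i-U_i}{\bar\kappa}-\frac12-Y_1(v).
\end{equation}

The next lemma is of the type proved by Breuer and Duits \cite{BD} for general projection kernels. We include a direct proof.

\begin{lemma}\label{saw}
For all $v\in\R$, $Q\ge1$ and $y>0$, one has $\nu(|Y_Q(v)|\ge y)\le2M^{2Q}e^{-y}$.
\end{lemma}

\begin{proof}
Write $Y=Y_Q(v)=\sum_{z\in S}f(z)$. As a function of a real variable, $f$ has period $M$, integral zero, oscillation $1$, and total variation $2Q$ per period. Hence $|\sum_{z=0}^{M-1}f(z)|\le2Q$, which gives $|\nu[Y]|\le Q$. Moreover $\sum_{z=0}^{M-1}(f(z+n)-f(z))^2\le2Qn$ for $n\ge1$, so by \eqref{eq:kernel}
\[
\Var_\nu(Y)=\frac12\sum_{z,z'}|K(z,z')|^2\big(f(z)-f(z')\big)^2\le\sum_{1\le n\le M/2}\frac{Q}{2n}\le Q\log M.
\]
If $f$ is seen as a diagonal matrix, this variance is also $\|(1-K)fV\|_{\rm HS}^2$.

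Let $|t|\le1$ and $G=e^{tf/2}$. By Cauchy--Binet, the probability measure $\nu_t\propto e^{tY}\nu$ is determinantal with kernel $K_t=V_tV_t^*$, where $V_t=GV(V^*G^2V)^{-1/2}$. Since $(1-K_t)GK=0$ and $f$ commutes with $G$,
\[
(1-K_t)fV_t=(1-K_t)\,G\,(1-K)fV\,(V^*G^2V)^{-1/2}.
\]
It follows that $\Var_{\nu_t}(Y)\le(\max G/\min G)^2\Var_\nu(Y)\le e\,Q\log M$. This variance is the second derivative of $t\mapsto\log\nu[e^{tY}]$. Thus $\log\nu[e^{\pm Y}]\le Q+\frac e2Q\log M\le2Q\log M$, and Markov's inequality concludes the proof.
\end{proof}

We deduce that the surface is localized within distance $W$. Let
\[
\cH:=\Big\{\gamma\in\Omega:\ \max_{i,k}|D(i,k)-5W-h_i|\le W\Big\}.
\]

\begin{lemma}\label{local}
Both $\pi\big(\max_{i,k}|D(i,k)-5W|>W\big)$ and $\tilde\pi(\Omega\setminus\cH)$ are at most $e^{-W/10}$.
\end{lemma}

\begin{proof}
The argument is the same for the two measures. First, $|U_{-\ell}-5W|\le3$. Next, $U_i-U_{-\ell}$ is a sum of at most $2\ell$ independent variables $J/\ell-\alpha$. By \eqref{eq:J} and \eqref{eq:lambda}, after centering, its Laplace transform is at most $e^{t^2/2}$. So it is within $W/4$ of its mean, except with probability $2e^{-W^2/32}$.

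Finally, \eqref{eq:count} with $v=\gamma_k(i)$ reads $D(i,k)-U_i=\bar\kappa\big(Y_1(\gamma_k(i))+\frac12\big)$. By Lemma \ref{saw}, we have $|Y_1(v)|\le W/7$ for all $v\in\Z$, except with probability $2M^3e^{-W/7}$. In that case $|D(i,k)-U_i|\le W/2$ for all $k$. A union bound over $i$ gives the result, since $W\ge500\log\ell$.
\end{proof}

The second consequence is that many simultaneous peaks are very unlikely unless the whole column is high. For an integer $Q\ge1$ set $k_j:=\lceil j\ell/Q\rceil$ and
\[
\cP:=\{D(0,k_j)>9W\text{ for all }0\le j<Q\}.
\]

\begin{lemma}\label{peaks}
One has $\pi(\cP\cap\{U_0<8W\})\le e^{-QW/4}$.
\end{lemma}

\begin{proof}
Let $v_j=9W+jM/Q$. On $\cP$ we have $\gamma_{k_j}(0)>9W+\bar\kappa k_j\ge v_j$. So for $i=0$ and $v=v_j$, the left side of \eqref{eq:count} is at most $k_j-1<j\ell/Q$. If moreover $U_0<8W$, this gives $Y_1(v_j)\ge W/3-1/2$. By \eqref{eq:Y} and Lemma \ref{saw}, the probability is at most $2M^{2Q}e^{-Q(W/3-1/2)}\le e^{-QW/4}$.
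\end{proof}

A \emph{run} of $S\subset\Z/M\Z$ is a maximal arc contained in $S$. Let $R(S)$ be the sum of the fourth powers of the lengths of the runs.

\begin{lemma}\label{runs}
There is an absolute constant $C_2$ such that the set
\[
\cG:=\{\gamma\in\Omega:\ R(S_i)\le C_2\ell\text{ for all }i\}
\]
satisfies $\pi(\Omega\setminus\cG)\le\exp(-\ell^{1/20})$.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel} and Hadamard's inequality, $\nu(A\subset S)\le2^{-|A|}$ for every set $A$. Let $Z_r$ be the number of arcs of length $r$ contained in $S$. Since $r^4\le4\sum_{j\le r}j^3$, we have $R(S)\le4\sum_rr^3Z_r$. Let $n=\lceil\ell^{1/10}\rceil$. Except with probability $M2^{-n}$, $Z_r=0$ for all $r\ge n$.

For $r<n$, split the arcs of length $r$ into at most $2r$ families of pairwise disjoint arcs. This is possible because each arc meets $2r-2$ others. If $Z$ counts the arcs $I$ of one family which are contained in $S$, then
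\[
\nu[e^Z]=\nu\Big[\prod_I\big(1+(e-1)\ind_{I\subset S}\big)\Big]\le\big(1+(e-1)2^{-r}\big)^{M/r}\le e^{2M2^{-r}/r}.
\]
So $Z\le2M2^{-r}/r+n$ except with probability $e^{-n}$. Hence, except with probability $M2^{-n}+2n^2e^{-n}$,
\[
R(S)\le4\sum_{r<n}r^3\big(4M2^{-r}+2rn\big)\le C_2\ell.
\]
We conclude with a union bound over the columns.
\end{proof}

\section{Proof of Proposition \ref{bump}}\label{sec:bump}

\subsection{Relaxation of the averaged height}

Define
\[
\bar U_i:=U_i-\frac{\ell-i}{2\ell}U_{-\ell}-\frac{\ell+i}{2\ell}U_\ell,\qquad
(\cA\theta)_i:=\theta_i-\frac{\theta_{i-1}+\theta_{i+1}}2\quad(|i|<\ell).
\]
The symmetric operator $\cA$ acts on vectors which vanish at $\pm\ell$, such as $\bar U$. For these vectors $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean scalar product and norm. The notation $\|\cdot\|$ refers to $L^2(\pi)$.

An \emph{edge} is a pair $e=(e^-,e^+)$ of elements of $\Omega$ such that $e^+$ is obtained from $e^-$ by one upward move. We write $i(e)$ for the column of this move, $\pi(e):=\pi(e^-)=\pi(e^+)$ and $\nabla_eu:=u(e^+)-u(e^-)$. The Dirichlet form of the dynamics is
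\[
\cE(u,w)=\frac12\sum_e\pi(e)\nabla_eu\,\nabla_ew.
\]
The next bound is a transport--information inequality in the sense of \cite{GLWY}.

\begin{lemma}\label{ibp}
For every vector $\theta$ and every function $u$ vanishing outside $\cG$,
\[
\pi\big[u^2\langle\theta,\cA\bar U\rangle\big]\le\cE(u,u)+\frac{C_2}{2\ell}|\theta|^2\|u\|^2.
\]
\end{lemma}

\begin{proof}
Fix $|i|<\ell$ and all the columns other than $i$. Call the label $k$ \emph{free} if $\gamma_k(i+1)-\gamma_k(i-1)=1$. In that case $\gamma_k(i)$ has two possible values, $\gamma_k(i-1)$ and $\gamma_k(i-1)+1$. Otherwise $\gamma_k(i)$ must be the average of $\gamma_k(i-1)$ and $\gamma_k(i+1)$. The constraint $\gamma_k(i)<\gamma_{k+1}(i)$ then holds automatically, unless $k$ and $k+1$ are both free and $\gamma_{k+1}(i-1)=\gamma_k(i-1)+1$.

A \emph{tower} is a maximal set of consecutive free labels whose positions in column $i-1$ are consecutive integers. We count towers modulo the period. A tower of size $r$ has $r+1$ states $s=0,\dots,r$: in state $s$, its top $s$ paths take their upper value and the others their lower value. Under $\pi$, given the other columns, the states of the towers are independent and uniform. A move in column $i$ changes the state of one tower by $\pm1$. Moreover
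\[
\ell\,(\cA\bar U)_i=\sum_{\text{towers of column }i}\Big(s-\frac r2\Big).
\]
For any function $F$ on $\{0,\dots,r\}$, summation by parts gives
\[
\sum_{s=0}^r\Big(s-\frac r2\Big)F(s)=\sum_{s=0}^{r-1}\frac{(s+1)(r-s)}2\big(F(s+1)-F(s)\big).
\]
If the edge $e$ takes a tower of size $r$ from $s$ to $s+1$, set $j_e:=(s+1)(r-s)/2\le r^2/2$. We obtain
\begin{align*}
\pi\big[u^2\langle\theta,\cA\bar U\rangle\big]
&=\frac1\ell\sum_e\pi(e)\,\theta_{i(e)}\,j_e\,\big(u(e^+)+u(e^-)\big)\nabla_eu\\
&\le\cE(u,u)+\frac1{\ell^2}\sum_e\pi(e)\,\theta_{i(e)}^2\,j_e^2\,\big(u(e^+)^2+u(e^-)^2\big).
\end{align*}
A configuration belongs to at most two edges for each of its towers. The towers of column $i$ correspond to disjoint pieces of the runs of $S_{i-1}$. So for a configuration in $\cG$, the sum of $j_e^2$ over its edges in column $i$ is at most $R(S_{i-1})/2\le C_2\ell/2$. The lemma follows.
\end{proof}

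Let $P_t^{\cG}$ be the semigroup of the dynamics killed outside $\cG$. It is self-adjoint on $L^2(\pi)$.

\begin{lemma}\label{davies}
For $0\le h\le\ell$,
\[
\big\|\ind_{\{\bar U_0\ge h\}}P^{\cG}_{\ell^2}\big\|\le\exp\Big(-\frac{h^2}{2(1+C_2)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\zeta=h/(1+C_2)$. The eigenvalues of $\cA$ are $1-\cos(\pi n/2\ell)$, $1\le n<2\ell$, and they are at least $\ell^{-2}$. For $0\le t\le\ell^2$ define, by functional calculus,
\[
\psi_t:=\zeta\,\big(1-(\ell^2-t)\cA\big)_+\,\delta_0,\qquad
\theta_t:=\zeta\,\ind_{\{(\ell^2-t)\cA<1\}}\,\delta_0.
\]
Then $\psi_0=0$, $\psi_{\ell^2}=\zeta\delta_0$, and $\partial_t\psi_t=\cA\theta_t$ except at finitely many times. Also $|\psi_t|\le|\theta_t|\le\zeta\le\ell$. Since $\cA^{-1}\delta_0$ is the vector $(\ell-|i|)_i$,
\begin{equation}\label{eq:green}
\int_0^{\ell^2}|\theta_t|^2\,dt=\zeta^2\langle\delta_0,\cA^{-1}\delta_0\rangle=\zeta^2\ell.
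\end{equation}

Given a function $w$, put $w_t=P^{\cG}_tw$, $\Psi_t=\langle\psi_t,\bar U\rangle$ and $u_t=e^{\Psi_t}w_t$. These functions $w_t$ and $u_t$ vanish outside $\cG$, and
\[
\frac12\frac d{dt}\|u_t\|^2=\pi\big[u_t^2\langle\theta_t,\cA\bar U\rangle\big]-\cE(e^{2\Psi_t}w_t,w_t).
\]
We have $\nabla_e\Psi_t=\psi_t(i(e))/\ell\in[-1,1]$, and $\cosh v-1\le v^2$ on $[-1,1]$. Each configuration belongs to at most $\ell$ edges in each column. Therefore
\begin{align*}
\cE(e^{2\Psi_t}w_t,w_t)&=\cE(u_t,u_t)-\sum_e\pi(e)\big(\cosh\nabla_e\Psi_t-1\big)u_t(e^+)u_t(e^-)\\
&\ge\cE(u_t,u_t)-\frac{|\psi_t|^2}{2\ell}\|u_t\|^2.
\end{align*}
With Lemma \ref{ibp} this gives $\frac d{dt}\|u_t\|^2\le(1+C_2)\ell^{-1}|\theta_t|^2\|u_t\|^2$. By \eqref{eq:green},
\[
\big\|e^{\zeta\bar U_0}P^{\cG}_{\ell^2}w\big\|\le e^{(1+C_2)\zeta^2/2}\|w\|.
\]
It remains to use $\ind_{\{\bar U_0\ge h\}}\le e^{\zeta(\bar U_0-h)}$.
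\end{proof}

\subsection{From the averaged height to one site}

We now fix
\[
m:=\lceil200(1+C_2)(C_1+4)\rceil,\qquad Q:=\lceil80(C_1+4)H\rceil.
\]
Note that $m$ is an absolute constant. The idea is to ask for a peak at $Q$ places and at $m$ times. This is unlikely enough to compensate for the cost \eqref{eq:renyi} of the initial bump.

\begin{lemma}\label{onesite}
There exist $\gamma\in\cH$, $0\le j<Q$ and $1\le n\le m$ such that
\[
\bP_\gamma\big[D_{n\ell^2}(0,k_j)>9W\big]\le e^{-H^2/(mQ)}.
\]
\end{lemma}

\begin{proof}
Let $\cF$ be the event that $\gamma_{n\ell^2}\in\cP$ for all $n=1,\dots,m$. If the initial configuration is in $\cH$, then $U_{\pm\ell}\le6W$ at all times, and so $U_0\ge8W$ implies $\bar U_0\ge2W=H/10$. Hence, if the dynamics starts in $\cH$ and $\cF$ holds, one of the following occurs:
\begin{itemize}
\item the dynamics visits $\Omega\setminus\cG$ during $[0,m\ell^2]$;
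\item it is in $\cP\cap\{U_0<8W\}$ at one of the times $n\ell^2$, $1\le n\le m$;
\item it stays in $\cG$ during $[0,m\ell^2]$, and $\bar U_0\ge H/10$ at all these $m$ times.
\end{itemize}
Under $\bP_\pi$, we bound the first case by \eqref{eq:exit} and Lemma \ref{runs}, and the second by Lemma \ref{peaks}. The third has probability $\pi[(P^{\cG}_{\ell^2}\ind_E)^m1]$ with $E=\{\bar U_0\ge H/10\}$, which is at most $\|\ind_EP^{\cG}_{\ell^2}\|^m$. Using Lemma \ref{davies} and $H\le(\log\ell)^2$, we get
\begin{align*}
\bP_\pi[\text{start in }\cH,\ \cF]&\le(1+m\ell^4)e^{-\ell^{1/20}}+me^{-QH/80}+e^{-mH^2/(200(1+C_2))}\\
&\le e^{-(C_1+3)H^2}.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:renyi}, the same event has probability at most $e^{-3H^2/2}$ under $\bP_{\tilde\pi}$. Since $\tilde\pi(\cH)\ge1/2$ by Lemma \ref{local}, there is $\gamma\in\cH$ with $\bP_\gamma[\cF]\le e^{-H^2}$. The Harris--FKG inequality now gives
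\[
\prod_{n=1}^m\prod_{j=0}^{Q-1}\bP_\gamma\big[D_{n\ell^2}(0,k_j)>9W\big]\le\bP_\gamma[\cF]\le e^{-H^2},
\]
and we choose the smallest factor.
\end{proof}

We also need to know that the surface does not sink too low.

\begin{lemma}\label{floor}
For every $\gamma\in\cH$,
\[
\bP_\gamma\Big[\exists t\le m\ell^2,\ \min_{i,k}D_t(i,k)<W\Big]\le e^{-W/20}.
\]
\end{lemma}

\begin{proof}
Let $(\gamma'_t)$ be a stationary dynamics with law $\bP_\pi$ and height $D'_t$. The process $\gamma'_t-\lceil2W\rceil$ follows the same dynamics. We drive it with the same marks as the process started from $\gamma$, its initial condition being independent of the marks.

By Lemma \ref{local}, the event $\max D'_0\le6W$ has probability at least $1/2$. On this event the shifted process starts below $\gamma$, because $D\ge4W$ on $\cH$, and so it stays below. If in addition $\min D'_t\ge4W$, then $\min D_t\ge2W-1\ge W$. By independence, \eqref{eq:exit} and Lemma \ref{local}, the probability to be bounded is at most $2(1+m\ell^4)e^{-W/10}\le e^{-W/20}$.
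\end{proof}

\subsection{Conclusion}

After a vertical translation we may assume that $b\in[0,1)$. Take $\gamma,j,n$ from Lemma \ref{onesite}, and let $\mathbf v:=(0,k_j,\lceil\bar\kappa k_j\rceil)$. Consider a site $y=(i,k,z)$ with $|i|,|k|\le\ell$. By the definition of $D$, the site $y+\mathbf v$ is minus in $\gamma_t$ if and only if
\begin{equation}\label{eq:compare}
D_t(i,k+k_j)\ge z-p(i,k)+\delta,\qquad
\delta:=b+(\kappa-\bar\kappa)k+\lceil\bar\kappa k_j\rceil-\bar\kappa k_j.
\end{equation}
Note that $|\delta|\le3$.

No two sites of $B+\mathbf v$ differ by a multiple of $(0,\ell,M)$, so their marks in the cylinder are independent. We can therefore construct the dynamics $\sigma^-$ of Proposition \ref{bump} by giving to each $y\in B$ the marks of $y+\mathbf v$. We compare it with the path dynamics started from $\gamma$.

Since $\gamma\in\cH$, we have $D_0(i,\cdot)\ge4W+3H/2\ge H+3$ for $|i|\le\ell/4$. By \eqref{eq:compare}, all the sites of $B+\mathbf v$ are initially minus in the path configuration. As long as $\min D_t\ge W$, \eqref{eq:compare} also shows that $y+\mathbf v$ is minus for every $y\notin B$ adjacent to $B$ which is minus in the boundary condition of $\sigma^-$. By monotonicity, as long as $\min D_t\ge W$, the equality $\sigma^-_y(t)=-$ for some $y\in B$ implies that $y+\mathbf v$ is minus in $\gamma_t$.

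For the site $x=(0,0,z)$ of the proposition, $z-p(0,0)>H/2=10W$. So if $x+\mathbf v$ is minus in $\gamma_t$, then $D_t(0,k_j)>10W-3\ge9W$. Lemmas \ref{onesite} and \ref{floor} yield
\[
\bP[\sigma^-_x(n\ell^2)=-]\le e^{-H^2/(mQ)}+e^{-W/20}\le e^{-c_0H}
\]
for an absolute constant $c_0>0$, because $Q=O(H)$. As $n\le m$ and $t\mapsto\bP[\sigma^-_x(t)=-]$ is nonincreasing, the same bound holds at all times $t\ge m\ell^2$. This proves Proposition \ref{bump}, and with it Theorem \ref{mainres}. \qed

\end{document}
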